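\documentclass[12pt,twoside]{amsart}

\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bt}{\mathbf{t}}
\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Koszul homology of general forms]{Asymptotic purity of the Koszul homology of general forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotic shape and size of the Koszul homology of $r$ general forms of degree $d$ in $n$ variables, in characteristic zero, when $d$ is fixed and $r/n$ tends to a constant greater than one. Apart from a bounded number of modules at either end, each homology module is concentrated in a narrow band of degrees, and these bands follow an explicit curve.

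This has two consequences for Fr\"oberg's conjecture. In degrees up to any fixed fraction, less than one, of the top degree of the quotient ring, the Koszul complex is exact outside a bounded number of positions. Further, on an explicit interval, the conjectured rational function gives the value of the Hilbert series up to a factor that is independent of $n$. The conjecture itself remains open.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction} \label{sec:intro}

A long-standing conjecture of Fr\"oberg~\cite{Fr} predicts the Hilbert series of an ideal of general forms. Let $f_1, \ldots, f_r$ be general forms of degree $d$ in $R = K[x_1, \ldots, x_n]$, where $K$ has characteristic zero, and set $A = R/(f_1, \ldots, f_r)$. The prediction is that the Hilbert series of $A$ is obtained from
\[
    \Phi(z) = \frac{(1-z^d)^r}{(1-z)^n}
\]
by truncating before the first non-positive coefficient. In homological terms (see, e.g., \cite{Pa}), the Koszul complex of the forms should be exact in all positive positions and in all degrees in which $A$ is non-zero. This is the first part of a larger problem, which is to find where all of the Koszul homology of general forms lies, and how large it is. Related questions were studied by Fr\"oberg and L\"ofwall~\cite{FL}.

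The conjecture is known for $n \leq 3$ (\cite{Fr}, \cite{An}) and for $r \leq n+1$ (\cite{St}). Hochster and Laksov~\cite{HL} proved it in degree $d+1$, Nenashev~\cite{Ne} settled many cases in which $r$ is large, and Boij, Dannetun, and Lundqvist~\cite{BDL} recently reached degree $d+2$ for $d > 2$. These results say little when $r$ is proportional to $n$, for then $A$ is non-zero in a number of degrees that is also proportional to $n$. This range is the relevant one for the complexity of Gr\"obner bases, where the conjecture is used as a hypothesis. Under that hypothesis Bardet, Faug\`ere, Salvy, and Yang~\cite{BFSY} computed the asymptotics of the top degree of $A$.

In this paper we solve the larger problem asymptotically, for fixed $d$ and $r/n \to \alpha > 1$, with the exception of a bounded number of homology modules at either end. This falls short of Fr\"oberg's conjecture, because the first homology module is among the exceptions. It is, however, enough to determine the values of the Hilbert series up to a bounded factor, although these values grow exponentially with $n$.

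The paper is organised as follows. In Section~\ref{sec:tools} we fix notation and recall the decomposition of Betti tables into pure diagrams. In Section~\ref{sec:universal} we prove a vanishing theorem for the Koszul complex of universal forms acting by differentiation (Proposition~\ref{pro:universal}). The proof estimates a Laplacian, a method that goes back to Kostant~\cite{Ko}.

In Section~\ref{sec:overlap} we show, for all $n$, $r$, and $d$, that distant Koszul homology modules of general forms can overlap in only a few degrees (Theorem~\ref{thm:overlap}). As in the theorem of Grauert and M\"ulich~\cite{GM}, generality is exploited by differentiating a class along the family. We pair such a class with a dual class and expand the product along the diagonal.

In Section~\ref{sec:shape} we combine this bound with the theorem of Eisenbud and Schreyer~\cite{ES} to find the limit shape of the homology (Theorem~\ref{thm:shape}) and its exponential growth rate (Proposition~\ref{pro:size}). A different instance of asymptotic purity, for curves of high degree, was found by Erman~\cite{Er}. Our way of reading off the limit resembles the asymptotics of spherical integrals in~\cite{GuM}. It follows that, below any fixed fraction less than one of the top degree of $A$, the Koszul complex is exact outside a bounded number of positions (Corollary~\ref{cor:exact}).

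Finally, in Section~\ref{sec:hilbert} we prove that the ratio of the Hilbert series of $A$ to $\Phi$ stays bounded on an explicit interval (Theorem~\ref{thm:hilbert}). From this we obtain the exponential growth rate of the Hilbert function of $A$ (Corollary~\ref{cor:hilbert}).

\section{Assembling the tools} \label{sec:tools}

The dimensions we study do not depend on the field of characteristic zero, so we take $K = \CC$. Throughout, $n \geq 2$, $d \geq 2$, and $c = r - n \geq 1$. We write $K(f;M)$ for the Koszul complex of a sequence $f$ on a module $M$.

For a sequence $f = (f_1, \ldots, f_r)$ of forms of degree $d$, let $H_q$ be the $q$-th homology module of $K(f;R)$, so that $H_0 = A$. We put
\[
    H_{q,e} = [H_q]_{qd+e}.
\]
This is the homology at the spot $\bigwedge^q \CC^r \otimes R_e$. We regard $R$ as a module over $P = \CC[T_1, \ldots, T_r]$, where $T_i$ has degree $d$ and acts as $f_i$. Then $H_q = \Tor^P_q(R, \CC)$.

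\begin{lemma} \label{lem:basic}
Suppose $f_1, \ldots, f_n$ is a regular sequence. Then
\begin{enumerate}
    \item[(i)] $H_{q,e} = 0$ unless $0 \leq q \leq c$ and $0 \leq e \leq n(d-1)$;
    \item[(ii)] $[H_q]_t$ is dual to $[H_{c-q}]_{rd-n-t}$; and
    \item[(iii)] $R$ is a Cohen-Macaulay $P$-module of codimension $c$, and $H_q \neq 0$ for $0 \leq q \leq c$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $H_q$ are the Koszul homology modules of the last $c$ forms on $R/(f_1, \ldots, f_n)$. This algebra is Gorenstein with socle degree $n(d-1)$, which gives (i) and (ii). The $P$-module $R$ is finitely generated, and its depth and dimension are both $n$. Thus (iii) follows from the Auslander-Buchsbaum formula.
\end{proof}

\begin{definition} \label{def:general}
We call $f$ {\em general} if $f_1, \ldots, f_n$ is a regular sequence and every $\dim H_{q,e}$ is as small as possible among such sequences. For general $f$ and $0 \leq q \leq c$, we let $m_q$ and $M_q$ be the least and the greatest degree in which $H_q$ is non-zero.
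\end{definition}

By Lemma~\ref{lem:basic}(i), the general sequences form a non-empty Zariski open set. Every graded piece of the Koszul differential has constant rank on this set. Notice that $M_0$ is the top degree of $A$. Moreover, the minimal free resolution of $R$ over $P$ shows that $m_{q+1} \geq m_q + d$.

We need a standard bound on the growth of a module.

\begin{lemma} \label{lem:growth}
Let $M$ be a finitely generated graded module over a polynomial ring in $\rho$ variables of degree $\delta$, and suppose $M$ is generated in degrees at most $b$. Then, for $t \geq b$,
\[
    \dim M_{t+\delta} \leq \left( 1 + \frac{(\rho-1)\delta}{t-b+\delta} \right) \dim M_t.
\]
\end{lemma}
\begin{proof}
Passing to an initial module, we may assume $M$ is a shifted quotient by a monomial ideal. Let $h_k$ count the standard monomials that are products of $k$ variables. Summing the exponents of the monomials counted by $h_{k+1}$ gives $(k+1)h_{k+1} \leq (k+\rho)h_k$. The piece $M_t$ corresponds to some $k \geq (t-b)/\delta$, unless both sides of the claim are zero.
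\end{proof}

Next we recall the decomposition conjectured by Boij and S\"oderberg~\cite{BS}.

\begin{theorem}[\cite{ES}] \label{thm:ES}
Let $M$ be a finitely generated graded Cohen-Macaulay module of codimension $c$ over a standard graded polynomial ring. Then there are finitely many strictly increasing integer sequences $\bt = (t_0, \ldots, t_c)$ and positive numbers $\lambda_\bt$ such that, for all $q$ and $j$,
\[
    \dim [\Tor_q(M,\CC)]_j = \sum_{\bt \,:\, t_q = j} \lambda_\bt \prod_{i \neq q} \frac{1}{|t_i - t_q|}.
\]
\end{theorem}

Let $f$ be general. The $P$-module $R$ is the direct sum of $d$ Cohen-Macaulay modules, one for each residue of the degree modulo $d$. We regrade each summand and apply Theorem~\ref{thm:ES}. This gives a finite set $\cT$ of strictly increasing integer sequences, and positive numbers $\lambda_\bt$, such that
\begin{equation} \label{eqn:pure}
    \dim [H_q]_j = \sum_{\bt \in \cT \,:\, t_q = j} \lambda_\bt \prod_{i \neq q} \frac{1}{|t_i - t_q|}.
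\end{equation}
In particular, $m_q \leq t_q \leq M_q$ for all $\bt \in \cT$. Taking Euler characteristics yields
\begin{equation} \label{eqn:euler}
    \Phi(z) = \sum_{\bt \in \cT} \lambda_\bt \Phi_\bt(z), \qquad \mbox{where } \Phi_\bt(z) = \sum_{q=0}^c \frac{z^{t_q}}{\prod_{i \neq q}(t_i - t_q)}.
\end{equation}
Further, by partial fractions we have, for $\xi > 0$,
\begin{equation} \label{eqn:mellin}
    \int_0^1 \Phi_\bt(z) z^{\xi-1} \, dz = \prod_{q=0}^c \frac{1}{\xi + t_q}.
\end{equation}

\section{A universal Koszul complex} \label{sec:universal}

Let $E = \CC[u_1, \ldots, u_n]$, with $x_i$ acting as $\partial/\partial u_i$. Thus $E$ is the graded dual of $R$. Let $S$ be the polynomial ring in the variables $s_{i\gamma}$, where $1 \leq i \leq r$ and $\gamma$ runs over the exponent vectors of degree $d$. Define the {\em universal forms}
\[
    G_i(x) = \sum_\gamma s_{i\gamma} \frac{x^\gamma}{\sqrt{\gamma!}}.
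\]
The complex $K(G(x); E \otimes S)$ splits into strands
\begin{equation} \label{eqn:strand}
    \textstyle
    \bigwedge^{k+1}\CC^r \otimes E_{\mu+d} \otimes S_{\sigma-1}
    \longrightarrow \bigwedge^{k}\CC^r \otimes E_{\mu} \otimes S_{\sigma}
    \longrightarrow \bigwedge^{k-1}\CC^r \otimes E_{\mu-d} \otimes S_{\sigma+1}.
\end{equation}
In this section we find a range in which these are exact.

\subsection{Two operators}

Give $E$ and $S$ the hermitian inner products in which distinct monomials are orthogonal and multiplication by a variable is adjoint to differentiation. The elements $e_\gamma = u^\gamma/\sqrt{\gamma!}$ form an orthonormal basis of $E_d$. Let $a_\gamma$ be the action of $x^\gamma/\sqrt{\gamma!}$ on $E$. Then $a_\gamma^*$ is multiplication by $e_\gamma$, and $\sum_\gamma a_\gamma^* a_\gamma = \binom{\mu}{d}$ on $E_\mu$. Define self-adjoint operators $X$ and $Y$ on $E_d \otimes E_\mu$ by
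\[
    X(e_{\gamma'} \otimes \psi) = \sum_\gamma e_\gamma \otimes a_{\gamma'}^* a_\gamma \psi
    \quad \mbox{and} \quad
    Y(e_{\gamma'} \otimes \psi) = \sum_\gamma e_\gamma \otimes a_\gamma a_{\gamma'}^* \psi.
\]

\begin{lemma} \label{lem:eigen}
Suppose $\mu \geq d$. Then $E_d \otimes E_\mu = V_0 \oplus \cdots \oplus V_d$, where $X$ acts on $V_l$ as $(-1)^l \binom{\mu-l}{d-l}$, and $Y$ acts as $\binom{\mu+d}{d}$ on $V_0$ and as zero on the other summands.
\end{lemma}
\begin{proof}
View the elements of $E_d \otimes E_\mu$ as polynomials $h(u',u)$ of bidegree $(d,\mu)$. Then $Xh$ is the coefficient of $t^d$ in $h(u, u+tu')$, and $Yh$ is the coefficient of $t^d$ in $h(u+tu', u+tu')$. Hence both operators commute with $\mathrm{GL}_n$. By Pieri's rule, $E_d \otimes E_\mu$ is a sum of pairwise non-isomorphic irreducible representations $V_0, \ldots, V_d$, with highest weight vectors
\[
    h_l = (u_1 u_2' - u_2 u_1')^l \, (u_1')^{d-l} \, u_1^{\mu-l}.
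\]
It suffices to evaluate the operators on these vectors. We have
\[
    h_l(u, u+tu') = (-t)^l (u_1 u_2' - u_2 u_1')^l \, u_1^{d-l} (u_1 + tu_1')^{\mu-l},
\]
which gives the eigenvalues of $X$. Last, $h_l(u+tu', u+tu')$ is $(u_1+tu_1')^{\mu+d}$ if $l = 0$, and zero otherwise.
\end{proof}

\subsection{The Laplacian}

\begin{proposition} \label{pro:universal}
Suppose $k \geq 1$, $\mu \geq d$, and
\[
    \mu > d \cdot \max\left\{ \frac{\sigma}{k}, \sqrt{\sigma} \right\}.
\]
Then the sequence \eqref{eqn:strand} is exact in the middle.
\end{proposition}
\begin{proof}
Let $e_1, \ldots, e_r$ be an orthonormal basis of $\CC^r$, let $\varepsilon_i$ be exterior multiplication by $e_i$, and let $\iota_i = \varepsilon_i^*$. The differential is $Q = \sum_{i,\gamma} \iota_i s_{i\gamma} a_\gamma$. It suffices to show that $Q^*Q + QQ^*$ is positive definite on the middle term.

Write $\partial_{j\gamma'}$ for $\partial/\partial s_{j\gamma'}$. Moving these derivatives to the right, and using $\sum_i \varepsilon_i\iota_i = k$, we get
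\[
    Q^*Q + QQ^* = k\binom{\mu}{d} + \sum_{i,j,\gamma,\gamma'} s_{i\gamma}\partial_{j\gamma'}
        \left( \varepsilon_j\iota_i \, a_{\gamma'}^* a_\gamma + \iota_i\varepsilon_j \, a_\gamma a_{\gamma'}^* \right).
\]
Identify $S_\sigma$ with the symmetric tensors in $(\CC^r \otimes E_d)^{\otimes \sigma}$, where $s_{i\gamma}$ corresponds to $e_i \otimes e_\gamma$. Then $s_{i\gamma}\partial_{j\gamma'}$ is the sum, over the $\sigma$ factors, of the matrix unit sending $e_j \otimes e_{\gamma'}$ to $e_i \otimes e_\gamma$. Thus the large sum above is the restriction of a sum of $\sigma$ copies of the self-adjoint operator
\[
    W = \Pi \otimes X + (1-\Pi) \otimes Y
    \quad \mbox{on} \quad
    \textstyle \left( \bigwedge^k \CC^r \otimes \CC^r \right) \otimes (E_d \otimes E_\mu),
\]
where $\Pi(\omega \otimes e_j) = \sum_i \varepsilon_j\iota_i\omega \otimes e_i$.

Notice that $1 - \Pi = \pi^*\pi$ for the map $\pi(\omega \otimes e_j) = e_j \wedge \omega$, and that $\pi\pi^* = k+1$. So every eigenvalue of $\Pi$ is $1$ or $-k$. Where $\Pi = 1$ we have $W = X$, whose eigenvalues are at least $-\binom{\mu-1}{d-1}$ by Lemma~\ref{lem:eigen}. Where $\Pi = -k$ we have $W = (k+1)Y - kX$. This is positive on $V_0$ and $V_1$, and its eigenvalues on the other summands are at least $-k\binom{\mu-2}{d-2}$. Since $\frac{d-1}{\mu-1} \leq \frac{d}{\mu}$, we conclude that
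\[
    Q^*Q + QQ^* \geq \binom{\mu}{d} \left( k - \sigma \max\left\{ \frac{d}{\mu}, \frac{kd^2}{\mu^2} \right\} \right).
\]
The right-hand side is positive by assumption.
\end{proof}

\begin{remark} \label{rem:limit}
For $k = 1$ a restriction that is linear in $\mu$ cannot be avoided. Consider only $u_1$, $u_2$, and the $d+1$ variables $s_{1\gamma}$ with $\gamma$ supported on the first two coordinates. Counting dimensions shows that $G_1$ has a kernel in bidegree $(\mu,\sigma)$ once $\sigma > \mu - d$. Each non-zero element of this kernel gives a non-zero homology class. This is why our method does not reach $H_1$.
\end{remark}

\section{Overlapping homology} \label{sec:overlap}

We return to a general sequence $f$, and we set
\[
    w = r + 2n(d-1).
\]

\begin{theorem} \label{thm:overlap}
Let $f$ be general. Suppose $H_{q,e}$ and $H_{q',e'}$ are non-zero, where $q > q'$. Then
\[
    e' - e \leq d \cdot \max\left\{ \frac{w}{q-q'}, \sqrt{w} \right\}.
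\]
\end{theorem}
\begin{proof}
Set $p = q - q'$ and $j = e' - e$, and suppose $j > d\max\{w/p, \sqrt{w}\}$. We build a non-zero homology class and then show that it is zero.

\medskip
\noindent {\em Step 1: The class.}

The complex $K(f;E)$ is the graded dual of $K(f;R)$. Hence it has a cycle $\psi$ in $\bigwedge^{r-q'}\CC^r \otimes E_{e'}$ that is not a boundary.

Let $y_1, \ldots, y_n$ be a second set of variables, and choose a cycle $g_0$ of $K(f(y); \CC[y])$ in $\bigwedge^q\CC^r \otimes \CC[y]_e$ that is not a boundary. Put $F_i(y) = f_i(y) + G_i(y)$. As $f$ is general, the graded pieces of the Koszul differential of $F$ have constant rank near $s = 0$. So $g_0$ extends to a formal power series $g(s)$, with coefficients in $\bigwedge^q\CC^r \otimes \CC[y]_e$, that is a cycle for $F(y)$. Then $Z = \psi \otimes g(s)$ is a cycle of homological degree $r+p$ in
\[
    \cC = K\big(f(x), F(y); \, E[y][[s]]\big).
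\]
Setting $s = 0$ gives a chain map from $\cC$ onto $\overline{\cC} = K(f(x); E) \otimes_\CC K(f(y); \CC[y])$. By the K\"unneth formula, the image $\overline{Z} = \psi \otimes g_0$ of $Z$ is not a boundary.

\medskip
\noindent {\em Step 2: Expanding along the diagonal.}

Put $v_l = y_l - x_l$. Substituting $y = x+v$ identifies the $\CC[x,y]$-modules $E[y]$ and $E[v]$. Further, replacing $F_i(y)$ by $F_i(y) - f_i(x)$ gives an isomorphic Koszul complex. Thus we may write
\[
    \textstyle \cC = \bigwedge(\zeta_1, \ldots, \zeta_r) \otimes \bigwedge(\eta_1, \ldots, \eta_r) \otimes E[v][[s]],
\]
with differential $D = D_f + D_G + D'$, where
\[
    D_f = \sum_i f_i(x)\frac{\partial}{\partial \zeta_i}, \quad
    D_G = \sum_i G_i(x)\frac{\partial}{\partial \eta_i}, \quad
    D' = \sum_i \big(F_i(x+v) - F_i(x)\big)\frac{\partial}{\partial \eta_i}.
\]
Define the {\em level} and the {\em weight} of a monomial to be
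\[
    \deg_u - \deg_v \qquad \mbox{and} \qquad \deg_s + \deg_\eta + 2\deg_v,
\]
respectively. The cycle $Z$ has level $j$, and each part of $D$ lowers the level by $d$. The maps $D_f$ and $D_G$ preserve the weight. The map $D'$ strictly increases it, as each of its terms contains some $v_l$.

\medskip
\noindent {\em Step 3: Weights at most $w$.}

A monomial of homological degree $r+p$, level $j$, and weight at most $w$ satisfies
\[
    \deg_\eta \geq p, \qquad \deg_u \geq j, \qquad \mbox{and} \qquad \deg_s \leq w,
\]
where the first inequality holds because $\deg_\zeta \leq r$. By Proposition~\ref{pro:universal} and our assumption on $j$, the differential $D_G$ is exact at all such spots.

The same is then true of $D_f + D_G$. Indeed, the part of greatest $\zeta$-degree of a cycle for $D_f + D_G$ is killed by $D_G$, so it equals $D_G U$ for some $U$. Subtracting $(D_f + D_G)U$ lowers the greatest $\zeta$-degree, and we repeat.

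Now the part of least weight of a $D$-cycle is a cycle for $D_f + D_G$. Hence we can raise the least weight of $Z$ by subtracting a boundary, as long as that weight is at most $w$. After finitely many steps all terms have weight greater than $w$. Setting $s = 0$, we see that $\overline{Z}$ is homologous in $\overline{\cC}$ to a cycle of level $j$ whose terms all have weight greater than $w$.

\medskip
\noindent {\em Step 4: Weights greater than $w$.}

On $\overline{\cC}$ the weight-preserving part of the differential is $D_f$. A monomial of $\overline{\cC}$ of weight greater than $w$ has $\deg_v > n(d-1)$, since $\deg_\eta \leq r$. If its level is $j > 0$, then also $\deg_u > n(d-1)$. By Lemma~\ref{lem:basic}(i) and duality, $K(f;E)$ is exact in these degrees. Arguing as in Step~3, we find that $\overline{Z}$ is homologous to cycles of arbitrarily large weight. In particular, for every $N$, the class of $\overline{Z}$ maps to zero in the homology of $\overline{\cC}/(v_1^N, \ldots, v_n^N)\overline{\cC}$.

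\medskip
\noindent {\em Step 5: The contradiction.}

The ideal $(f(x), f(y))$ of $\CC[x,y]$ is artinian, so it contains $v_1^N, \ldots, v_n^N$ for some $N$. Hence $K(v_1^N, \ldots, v_n^N; \overline{\cC})$ is isomorphic to $K(0, \ldots, 0; \overline{\cC})$, by an isomorphism that is the identity on the subcomplex $\overline{\cC}$. So the inclusion of $\overline{\cC}$ in the former complex is injective on homology. Moreover, the terms of $\overline{\cC}$ are free over $\CC[v]$, and thus
\[
    K(v_1^N, \ldots, v_n^N; \overline{\cC}) \longrightarrow \overline{\cC}/(v_1^N, \ldots, v_n^N)\overline{\cC}
\]
is a quasi-isomorphism. By Step~4, $\overline{Z}$ is a boundary, which contradicts Step~1.
\end{proof}

In terms of the extreme degrees, the theorem implies that
\begin{equation} \label{eqn:overlap}
    M_{q'} \leq m_q + d \cdot \max\left\{ \frac{w}{q-q'}, \sqrt{w} \right\} \quad \mbox{whenever } 0 \leq q' < q \leq c.
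\end{equation}
It also shows that few of the spaces allowed by Lemma~\ref{lem:basic}(i) are non-zero.

\begin{corollary} \label{cor:thin}
Let $f$ be general. Then
\[
    \sum_{q=0}^c (M_q - m_q) \leq 2n(d-1)\lceil \sqrt{w} \rceil + (c+1)d\sqrt{w}.
\]
In particular, the sum is $O(n^{3/2})$ if $d$ is fixed and $r = O(n)$.
\end{corollary}
\begin{proof}
Let $\ell = \lceil \sqrt{w} \rceil$ and $b_q = m_q - qd$, so that $0 \leq b_q \leq n(d-1)$. For $q \leq c - \ell$, Theorem~\ref{thm:overlap} gives $M_q - m_q \leq b_{q+\ell} - b_q + d\sqrt{w}$. The differences $b_{q+\ell} - b_q$ telescope to at most $\ell n(d-1)$. There are at most $\ell$ remaining values of $q$, and each contributes at most $n(d-1)$.
\end{proof}

\section{The limit shape} \label{sec:shape}

From now on we fix $d$ and a real number $\alpha > 1$. We let $n$ tend to infinity, with $r/n \to \alpha$ and $f$ general.

\subsection{A rational function}

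Define
\[
    \varphi(z) = \alpha\log(1-z^d) - \log(1-z)
    \quad \mbox{and} \quad
    \tau(z) = z\varphi'(z) = \frac{z}{1-z} - \frac{\alpha d z^d}{1-z^d}.
\]
Thus $\frac{1}{n}\log\Phi(z) \to \varphi(z)$ for $0 < z < 1$. Writing $z = e^{-2\theta}$, we have
\[
    4z\tau'(z) = \frac{1}{\sinh^2\theta} - \frac{\alpha d^2}{\sinh^2 d\theta}.
\]
For $\theta > 0$ the ratio $\sinh(d\theta)/(d\sinh\theta)$ strictly increases from $1$ to infinity. Hence $\tau$ has a unique critical point $z_0$ in $(0,1)$. It increases from $0$ on $(0,z_0)$, and it decreases to $-\infty$ on $(z_0,1)$. We set
\[
    \tau_- = \tau(z_0) \quad \mbox{and} \quad \tau_+ = \alpha d - 1 - \tau_-.
\]
Since $\tau(1/z) = \alpha d - 1 - \tau(z)$, the function $\tau$ maps $(0,1)$ onto $(-\infty, \tau_-]$ and $(1,\infty)$ onto $[\tau_+, \infty)$.

\subsection{The limit measure}

Let $\nu_n$ be the measure that has mass $1/n$ at each of the points $m_0/n, \ldots, m_c/n$.

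\begin{proposition} \label{pro:measure}
The measures $\nu_n$ converge weakly to a measure $\nu$ of total mass $\alpha-1$ with the following properties.
\begin{enumerate}
    \item[(i)] The function $\Gamma(y) = \int \frac{d\nu(t)}{y-t}$ satisfies $\tau(e^{\Gamma(y)}) = y$ off the support of $\nu$. This determines $\nu$.
    \item[(ii)] The measure $\nu$ has density at most $1/d$, and its support is $[\tau_-, \tau_+]$.
    \item[(iii)] We have $\int \frac{d\nu(t)}{t - \tau_-} = -\log z_0$.
\end{enumerate}
\end{proposition}
\begin{proof}
By \eqref{eqn:euler} and \eqref{eqn:mellin}, for $\xi > 0$,
\begin{equation} \label{eqn:integral}
    \sum_{\bt \in \cT} \lambda_\bt \prod_{q=0}^c \frac{1}{\xi + t_q} = \int_0^1 \Phi(z) z^{\xi-1} \, dz.
\end{equation}
Take $\xi = an$ for a fixed $a > 0$. As $m_q \leq t_q \leq M_q$, Corollary~\ref{cor:thin} shows that replacing each $t_q$ by $m_q$ changes every product by a factor $e^{O(\sqrt{n})}$. On the right, the $n$-th root of the integrand converges uniformly on $[0,1]$ to the continuous function $e^{\varphi(z)}z^a$. Hence there are numbers $\kappa_n$, independent of $a$, such that
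\[
    \kappa_n - \int \log(a+t) \, d\nu_n(t) \longrightarrow \Lambda(a) := \max_{0<z<1} \big( \varphi(z) + a\log z \big).
\]
The maximum is attained at the unique $z(a) \in (z_0,1)$ with $\tau(z(a)) = -a$, and $\Lambda'(a) = \log z(a)$.

The $\nu_n$ are supported in a fixed compact interval. If $\nu$ is the limit of a subsequence, then $\Lambda(a) + \int \log(a+t) \, d\nu(t)$ is constant. Differentiating gives $\Gamma(-a) = \log z(a)$ for all $a > 0$. By analytic continuation and Stieltjes inversion, this determines $\nu$. So the whole sequence converges, and (i) holds.

The bound on the density follows from $m_{q+1} \geq m_q + d$. If $y$ is real and outside the support, then $e^{\Gamma(y)}$ is positive, and so (i) forces $y \leq \tau_-$ or $y \geq \tau_+$. It remains to locate the ends of the support.

Let $y_* = \min \supp \nu$. As $y$ increases from $-\infty$ to $y_*$, the number $e^{\Gamma(y)}$ strictly decreases from $1$ to some $z_*$. By (i), $\tau$ is decreasing on $(z_*,1)$. Thus $z_* \geq z_0$ and $y_* = \tau(z_*)$. Suppose $z_* > z_0$. Then $\tau'(z_*) \neq 0$, and the local inverse of $\tau$ continues $\Gamma$ analytically across $y_*$, with real values on the real axis. By Stieltjes inversion $\nu$ then vanishes near $y_*$, which is absurd. Hence $z_* = z_0$ and $y_* = \tau_-$, and (iii) follows by monotone convergence. The same argument, applied to the right of the support, gives $\max\supp\nu = \tau_+$.
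\end{proof}

By part (ii) there is a continuous increasing bijection $\Theta \colon [0,1] \to [\tau_-, \tau_+]$ such that
\[
    \nu\big( [\tau_-, \Theta(\kappa)] \big) = (\alpha-1)\kappa.
\]
This is the curve along which the homology lies.

\subsection{Asymptotic purity}

\begin{theorem} \label{thm:shape}
Let $d$ be fixed, let $r/n \to \alpha > 1$, and let $f$ be general. For every $\epsilon > 0$ there is an integer $q_0$ such that, for all large $n$ and all $q$ with $q_0 \leq q \leq c - q_0$,
\[
    [H_q]_t = 0 \quad \mbox{unless} \quad \big| t - n\,\Theta(q/c) \big| < \epsilon n.
\]
Moreover, $M_0/n \to \tau_-$.
\end{theorem}
\begin{proof}
First, suppose $q/c \to \kappa$ with $0 < \kappa < 1$. The $m_q$ increase with $q$, so Proposition~\ref{pro:measure} gives $m_q/n \to \Theta(\kappa)$. By \eqref{eqn:overlap} we have $m_q \leq M_q \leq m_{q+\lceil\sqrt{w}\rceil} + d\sqrt{w}$. As $w = O(n)$, also $M_q/n \to \Theta(\kappa)$.

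Second, suppose $q/c \to 0$. For fixed $\kappa \in (0,1)$ and large $n$, inequality \eqref{eqn:overlap} gives $M_q \leq m_{\lfloor \kappa c \rfloor} + d\sqrt{w}$. Letting $\kappa \to 0$, we obtain
\begin{equation} \label{eqn:limsup}
    \limsup M_q/n \leq \tau_-.
\end{equation}

Third, we bound $M_0$ from below. Suppose $M_0/n \to \beta < \tau_-$ along a subsequence. Let $\theta = z_0/(1-z_0)$, so that $\theta > \tau_-$, and let $t = \lfloor \theta n \rfloor$. Then $\dim R_{t+d}/\dim R_t \to z_0^{-d}$. The $P$-module $R$ is generated in degrees at most $M_0$, so Lemma~\ref{lem:growth} yields $z_0^{-d} \leq 1 + \alpha d/(\theta - \beta)$. That is,
\[
    \theta - \beta \leq \frac{\alpha d z_0^d}{1 - z_0^d} = \theta - \tau_-,
\]
a contradiction. Together with \eqref{eqn:limsup}, this shows $M_0/n \to \tau_-$.

Now suppose $q \to \infty$ and $q/c \to 0$. Then \eqref{eqn:overlap} gives $m_q \geq M_0 - o(n)$. Using \eqref{eqn:limsup}, we see that $m_q/n$ and $M_q/n$ both tend to $\tau_- = \Theta(0)$. By Lemma~\ref{lem:basic}(ii), both tend to $\tau_+ = \Theta(1)$ when $c - q \to \infty$ and $q/c \to 1$.

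These arguments apply along any subsequence. Hence $m_q/n - \Theta(q/c)$ and $M_q/n - \Theta(q/c)$ tend to zero whenever $q$ and $c-q$ tend to infinity. This is equivalent to the first claim.
\end{proof}

Fr\"oberg's conjecture predicts that $H_q$ vanishes in degrees up to $M_0$ for all $q \geq 1$. We obtain this asymptotically for all but a bounded number of $q$.

\begin{corollary} \label{cor:exact}
Let $\epsilon > 0$. If $n$ is large, then $[H_q]_t = 0$ whenever
\[
    t \leq (\tau_- - \epsilon)n \quad \mbox{and} \quad q \geq \frac{2d(\alpha+2d)}{\epsilon}.
\]
\end{corollary}
\begin{proof}
For large $n$ we have $w \leq (\alpha+2d)n$, $d\sqrt{w} \leq \epsilon n/2$, and $M_0 > (\tau_- - \epsilon/2)n$. Now apply \eqref{eqn:overlap} with $q' = 0$.
\end{proof}

The measure $\nu$ also determines the size of the homology.

\begin{proposition} \label{pro:size}
If $q/c \to \kappa$ with $0 < \kappa < 1$, then
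\[
    \frac{1}{n}\log\dim H_q \longrightarrow \alpha\log d + (\alpha-1)\big(\log(\alpha-1) - 1\big) - \int \log|t - \Theta(\kappa)| \, d\nu(t).
\]
\end{proposition}
\begin{proof}
We have $\Phi(z) \sim d^r(1-z)^c$ as $z \to 1$. So letting $\xi \to \infty$ in \eqref{eqn:integral} gives $\sum_\bt \lambda_\bt = d^r c!$. By \eqref{eqn:pure} and Stirling's formula, it suffices to show that $\frac{1}{n}\sum_{i \neq q}\log(|t_i - t_q|/n)$ tends to the displayed integral, uniformly in $\bt \in \cT$.

By Corollary~\ref{cor:thin} the points $t_i/n$ have limiting distribution $\nu$, and by Theorem~\ref{thm:shape} we have $t_q/n \to \Theta(\kappa)$. Both limits are uniform in $\bt$. As the $t_i$ are distinct integers, the terms with $|t_i - t_q| \leq \epsilon n$ contribute only $O(\epsilon\log(1/\epsilon))$. The claim follows.
\end{proof}

\begin{example} \label{exa:quadrics}
Let $d = 2$. The equation $\tau(z) = t$ becomes $(2\alpha-1-t)z^2 - z + t = 0$. Hence
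\[
    \tau_\pm = \alpha - \tfrac{1}{2} \pm \sqrt{\alpha(\alpha-1)} \quad \mbox{and} \quad z_0 = 2\tau_-.
\]
Here $\tau_-$ is the constant found in~\cite{BFSY} for semi-regular systems. By Stieltjes inversion, the density of $\nu$ on $[\tau_-,\tau_+]$ is
\[
    \frac{1}{\pi}\arccos\frac{1}{2\sqrt{t(2\alpha-1-t)}}.
\]
\end{example}

\section{Hilbert series} \label{sec:hilbert}

We keep the assumptions of Section~\ref{sec:shape}. Write $h_t = \dim A_t$ and $\HS(z) = \sum_t h_t z^t$. For $\bt \in \cT$, put $\beta_\bt = \lambda_\bt / \prod_{i \geq 1}(t_i - t_0)$. Then \eqref{eqn:pure} says that
\begin{equation} \label{eqn:HS}
    \HS(z) = \sum_{\bt \in \cT} \beta_\bt z^{t_0}.
\end{equation}

We first express $\Phi$ by a similar sum, with no cancellation. Let $U_1, \ldots, U_c$ be independent exponential random variables, where $U_i$ has mean $1/(t_i - t_0)$, and set
\[
    p_\bt(L) = \Pr(U_1 + \cdots + U_c \leq L).
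\]

\begin{lemma} \label{lem:prob}
The following statements hold.
\begin{enumerate}
    \item[(i)] For $0 < z < 1$ we have $\Phi(z) = \sum_{\bt \in \cT} \beta_\bt z^{t_0} p_\bt(-\log z)$.
    \item[(ii)] Let $L, \eta > 0$ and $0 \leq m \leq c$. If $\sum_{i > m} 1/(t_i - t_0) \leq L$, then
    \[
        p_\bt(L + 2\eta) \geq \frac{\eta}{L+\eta}(1 - e^{-\eta})^m.
    \]
\end{enumerate}
\end{lemma}
\begin{proof}
The Laplace transform of $L \mapsto \beta_\bt e^{-t_0 L}p_\bt(L)$ is
\[
    \frac{\beta_\bt}{\xi + t_0}\prod_{i \geq 1}\frac{t_i - t_0}{\xi + t_i} = \lambda_\bt\prod_{i=0}^c \frac{1}{\xi + t_i}.
\]
By \eqref{eqn:mellin}, this is also the Laplace transform of $\lambda_\bt\Phi_\bt(e^{-L})$. So the two functions agree, and (i) follows from \eqref{eqn:euler}.

For (ii), Markov's inequality shows that $\sum_{i>m} U_i \leq L + \eta$ with probability at least $\eta/(L+\eta)$. Further, $U_i$ has mean at most $1/i$. A sum of independent exponential variables with means $1, \frac{1}{2}, \ldots, \frac{1}{m}$ is distributed as the maximum of $m$ independent exponential variables with mean one. Hence $\sum_{i \leq m} U_i \leq \eta$ with probability at least $(1-e^{-\eta})^m$. The two events are independent.
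\end{proof}

The bound in Corollary~\ref{cor:exact} does not depend on $n$, and this is what makes the constant in the next result independent of $n$.

\begin{theorem} \label{thm:hilbert}
Let $d$ be fixed, let $r/n \to \alpha > 1$, and let $f$ be general. For every $z_1 \in (0,z_0)$ there is a constant $C = C(d,\alpha,z_1)$ such that, for all large $n$ and all $0 < z \leq z_1$,
\[
    \frac{(1-z^d)^r}{(1-z)^n} \;\leq\; \HS(z) \;\leq\; C\,\frac{(1-z^d)^r}{(1-z)^n}.
\]
\end{theorem}
\begin{proof}
The lower bound is immediate from \eqref{eqn:HS} and Lemma~\ref{lem:prob}(i). For the upper bound, put $L_0 = -\log z_0$. Choose $\eta > 0$ so small that $z_2 = e^{-L_0 - 2\eta}$ is greater than $z_1$, and fix $\theta$ with $\tau(z_2) < \theta < \tau_-$. We split the Hilbert series at degree $\theta n$.

\medskip
\noindent {\em Step 1: Degrees at most $\theta n$.}

Choose $\theta'$ with $\theta < \theta' < \tau_-$. By Corollary~\ref{cor:exact} there is an $m$, independent of $n$, such that $m_i \geq \theta' n$ for all $i > m$. If $\bt \in \cT$ and $t_0 \leq \theta n$, then
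\[
    \sum_{i>m}\frac{1}{t_i - t_0} \leq \sum_{i>m}\frac{1}{m_i - \theta n} \longrightarrow \int\frac{d\nu(t)}{t - \theta} < L_0,
\]
by Proposition~\ref{pro:measure}. So, for large $n$, Lemma~\ref{lem:prob}(ii) gives $p_\bt(-\log z) \geq 1/C_1$ for all such $\bt$ and all $z \leq z_2$. Here $C_1$ depends only on $L_0$, $\eta$, and $m$. By Lemma~\ref{lem:prob}(i),
\[
    \sum_{t \leq \theta n} h_t z^t \leq C_1\Phi(z).
\]

\medskip
\noindent {\em Step 2: A weaker bound at $z_2$.}

Fix $\kappa \in (0,1)$, and now take $m = \lfloor \kappa c \rfloor$. We have $M_0/n \to \tau_- < \Theta(\kappa)$. So every $\bt \in \cT$ satisfies
\[
    \sum_{i>m}\frac{1}{t_i - t_0} \leq \sum_{i>m}\frac{1}{m_i - M_0} \longrightarrow \int_{\Theta(\kappa)}^{\tau_+}\frac{d\nu(t)}{t - \tau_-} < L_0.
\]
Thus, for large $n$, Lemma~\ref{lem:prob} gives
\[
    \HS(z_2) \leq \frac{L_0+\eta}{\eta}\,(1-e^{-\eta})^{-\kappa c}\,\Phi(z_2).
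\]
As $\kappa$ is arbitrary, $\HS(z_2) \leq e^{o(n)}\Phi(z_2)$.

\medskip
\noindent {\em Step 3: Degrees greater than $\theta n$.}

Choose $\theta''$ with $\tau(z_2) < \theta'' < \theta$. The function $z\Phi'(z)/(n\Phi(z))$ converges uniformly on $(0,z_2]$ to the increasing function $\tau$. So it is at most $\theta''$ for large $n$, and therefore $\Phi(z_2) \leq (z_2/z)^{\theta'' n}\Phi(z)$ for $z \leq z_2$. Using Step~2, we get for $z \leq z_1$ that
\[
    \sum_{t > \theta n} h_t z^t \leq \left(\frac{z}{z_2}\right)^{\theta n}\HS(z_2)
    \leq e^{o(n)}\left(\frac{z_1}{z_2}\right)^{(\theta - \theta'')n}\Phi(z).
\]
This is at most $\Phi(z)$ for large $n$. Hence we may take $C = C_1 + 1$.
\end{proof}

As $z$ runs over $(0,z_0)$, the degrees that dominate $\HS(z)$ sweep out the whole range from $0$ to $\tau_- n$. So the theorem determines the growth rate of the Hilbert function throughout this range.

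\begin{corollary} \label{cor:hilbert}
Suppose $t/n \to \theta$ with $0 < \theta < \tau_-$, and let $z \in (0,z_0)$ satisfy $\tau(z) = \theta$. Then
\[
    \frac{1}{n}\log h_t \longrightarrow \alpha\log(1-z^d) - \log(1-z) - \theta\log z.
\]
\end{corollary}
\begin{proof}
The upper bound follows from $h_t z^t \leq \HS(z) \leq C\,\Phi(z)$.

For the lower bound, fix $z' \in (z,z_0)$. Let $N$ be the random variable that takes the value $k$ with probability $h_k (z')^k/\HS(z')$. By Theorem~\ref{thm:hilbert}, for small $|b|$,
\[
    \frac{1}{n}\log \mathbb{E}\,e^{bN} \longrightarrow \varphi(z'e^b) - \varphi(z').
\]
The limit has derivative $\tau(z')$ at $b = 0$. So Markov's inequality shows that $N/n \to \tau(z')$ in probability. Since $N$ takes only $O(n)$ values, there are degrees $k$ such that $k/n \to \tau(z') > \theta$ and
\[
    \frac{1}{n}\log h_k \longrightarrow \varphi(z') - \tau(z')\log z'.
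\]
Lemma~\ref{lem:growth}, applied to the $R$-module $A$, gives $h_t \geq (1 + n/t)^{-(k-t)}h_k$. Now let $z'$ decrease to $z$.
\end{proof}

In view of Remark~\ref{rem:limit}, a new idea is needed for the first few homology modules. A positive answer to the following question would give the exact value of $h_t$ in all but $o(n)$ of the degrees in which $A$ is non-zero.

\begin{question}
Does the conclusion of Corollary~\ref{cor:exact} hold for all $q \geq 1$?
\end{question}

\end{document}
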